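\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The ring of split correspondences]{The ring of split correspondences of the $n$-gonal construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izadi, Lange and Strehl found a correspondence with a split polynomial equation on the curves of the $n$-gonal construction. For primitive coverings we determine all endomorphisms of the jacobian which act by scalars on its eigen-abelian varieties. This gives the exponents of these varieties and the exact multiples of the minimal class that the curve represents. For a very general covering there are no other endomorphisms, except over an elliptic curve with two branch points.
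\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve, $A$ an abelian subvariety of its jacobian and $\eps\in\End(JC)\otimes\bQ$ the orthogonal projector onto $A$. The \emph{exponent} of $A$ is the least integer $e>0$ for which $e\eps$ is an endomorphism. By work of Welters \cite{W}, it decides which multiples of the minimal class
\[
\frac{[\Xi]^{p-1}}{(p-1)!},\qquad p=\dim A,
\]
are obtained by projecting $C$ to principally polarized abelian varieties $(P,\Xi)$ isogenous to $A$. A polynomial equation for one correspondence bounds the exponents of its eigen-abelian varieties from above. To find them exactly, one has to know which correspondences become divisible in $\End(JC)$.

We answer this question for the curves studied by Izadi, Lange and Strehl \cite{ILS}. Let $Y$ be a curve of genus $g$, let $\rho:X\ra Y$ be a connected covering of degree $n\geq3$, simply branched over $b>0$ points, and let $\kappa:\tX\ra X$ be an \'etale double cover. We call this a \emph{simple tower} if $\rho$ is primitive, that is, has no nontrivial factorization, and $\kappa$ is not pulled back from $Y$. Over $\bP^1$ these two conditions only say that $\tX$ is connected. The liftings to $\tX$ of the fibres of $\rho$ form a smooth curve of degree $2^n$ over $Y$. The tower is of \emph{type $D$} if this curve has two components, and of \emph{type $B$} if it is connected. Type $B$ was left aside in \cite{ILS}.

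Let $f:C\ra Y$ be a component of the curve of liftings. Denote by $\Gamma_k$ the correspondence which sends a lifting to the sum of those differing from it in exactly $k$ places; in type $D$ the integer $k$ must be even. The main theorems of \cite{ILS} give equations with explicit integer roots for $\Gamma_{n-1}$ when $n$ is odd, and for $\Gamma_{n-2}$ on the two eigen-abelian varieties of the involution $\Gamma_n$ when $n$ is even. The resulting abelian subvarieties are the common eigen-abelian varieties $A_0,\dots,A_N$ of the $\Gamma_k$, where $N=\lfloor n/2\rfloor$ in type $D$ and $N=n$ in type $B$. On $A_\ell$ the correspondence $\Gamma_k$ acts as the coefficient $K_k(\ell)$ of $z^k$ in $(1-z)^\ell(1+z)^{n-\ell}$.

We first need the multiplicities of the roots, which are computed in \cite{ILS} for $n\leq10$. They follow from the usual decomposition of jacobians by group representations (see \cite{Do}, \cite{CLRR}). Put $\nu_\ell=2$ if the type is $D$ and $2\ell=n$, and $\nu_\ell=1$ otherwise.

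\begin{theoremi}\label{thm1}
For a simple tower, $A_0$ is isogenous to $JY$. For $\ell\geq1$, the variety $A_\ell$ is isogenous to the Prym variety of an \'etale double cover, and
\[
\dim A_\ell=\frac1{\nu_\ell}\left((g-1)\binom n\ell+\frac b2\binom{n-2}{\ell-1}\right).
\]
The only $A_\ell$ which vanish are $A_0$ for $g=0$, $A_1$ for $(g,b)=(0,2n)$, and $A_n$ for $g=1$ in type $B$.
\end{theoremi}

Let $r\in\{0,1,2\}$ be the number of vanishing $A_\ell$. For $0\leq \ell,j\leq N$ put
\[
q_\ell=\nu_\ell\deg f,\qquad
m_{\ell,j}=\begin{cases}
4^j\binom{n-2j}{\ell-j}&\text{in type }D,\\[3pt]
2^j\binom{n-j}{\ell}&\text{in type }B.
\end{cases}
\]
Thus $q_\ell$ is $2^{n-1}$ or $2^n$. Our main result holds for every simple tower, general or not.

\begin{theoremi}\label{thm2}
{\em (1)} An endomorphism of $JC$ which is a rational combination of the $\Gamma_k$ is also an integral combination of them. Given integers $\lambda_0,\dots,\lambda_N$, there is an endomorphism of $JC$ acting as $\lambda_\ell$ on $A_\ell$ for all $\ell$ if and only if
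\[
\sum_{\ell=0}^N\frac{m_{\ell,j}}{q_\ell}\,\lambda_\ell\in\bZ\qquad\text{for }r\leq j\leq N.
\]
{\em (2)} If $A_\ell\neq0$, its exponent is the power of two
\[
e_\ell=\frac{q_\ell}{\gcd(m_{\ell,r},\dots,m_{\ell,N})}.
\]
{\em (3)} Let $A_\ell\neq0$ and $m\geq1$. The following are equivalent:
\begin{itemize}
\item there are a principally polarized abelian variety $(P,\Xi)$ and an isogeny $JC/\sum_{i\neq\ell}A_i\ra P$ such that the push-forward of the cycle $C$ to $P$ has $m$ times the minimal class;
\item $e_\ell$ divides $m$.
\end{itemize}
\end{theoremi}

Part (3) is the computation which was postponed to a later paper in the introduction of \cite{ILS}. For $n=2k+1$, Lagrange interpolation at the roots of the equation of \cite{ILS} produces the multiples $4^k\,i!\,(k-i)!$, $0\leq i\leq k$, whereas every $e_\ell$ divides $4^k$. Izadi and Lange \cite{IL} obtained a multiple of this factorial kind for another family of curves. The earlier exact results known to us concern $A_1$. Over $\bP^1$ it is Kanev's Prym-Tyurin variety of exponent $2^{n-3}$ \cite{K1}, and its polarization is studied in related situations by Kanev and Lange \cite{KL} and by Lange and Pauly \cite{LP}.

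The last theorem says that in general Theorem \ref{thm2} describes the whole endomorphism ring.

\begin{theoremi}\label{thm3}
Suppose $(g,b)\neq(1,2)$.

{\em (1)} Let $Y$ be arbitrary and the branch divisor very general. For every simple tower with this branch divisor, each nonzero $A_\ell$ with $0<\ell<n$ satisfies $\End(A_\ell)=\bZ$ and $\Hom(A_\ell,A_i)=0$ for all $i\neq\ell$.

{\em (2)} If $Y$ is also very general, then
\[
\End(JC)=\sum_k\bZ\,\Gamma_k.
\]
In particular, every endomorphism of $JC$ satisfies a polynomial equation whose roots are integers.
\end{theoremi}

For $(g,b)=(1,2)$ both statements fail for all $n\geq7$, and Theorem \ref{thm2} can fail for imprimitive $\rho$. We do not determine the endomorphism rings in these cases. Rational endomorphism algebras of very general Galois coverings are treated by Boggi and Looijenga \cite{BoL} over a base of genus at least $3$, and by Landesman, Litt and Sawin \cite{LLS} over a base of large genus. Theorem \ref{thm3} is integral, includes the genera $0$, $1$ and $2$, and in part (1) keeps the base fixed.

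To prove Theorem \ref{thm2} we show that the $\Gamma_k$ acquire no new relation on $H^1(C,\bF_p)$ for any prime $p$. Faithfulness modulo every prime is also the principle behind Mazur's theorem on the Hecke ring of a modular jacobian of prime level \cite{M}. Here it comes from a lower bound for the rank of a correspondence in terms of cocycles of the monodromy group. For Theorem \ref{thm3} we bring two branch points together and move them around $Y$. This is a topological form of the method of varying a node, used for instance by Bardelli and Pirola \cite{BaP}.

Section 1 fixes the notation and Section 2 collects the combinatorics. Section 3 deals with the correspondences modulo $p$, and Section 4 with the motion of the branch points. The three theorems are proved in Section 5. Section 6 lists the exponents for $n\leq10$, and Section 7 shows that the hypotheses are needed.

\section{The $n$-gonal construction}

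\subsection{The set up}

Fix a simple tower. Let $U\subset Y$ be the complement of the branch points, $y_0\in U$ and $\pi=\pi_1(U,y_0)$. A \emph{standard system} is a geometric system of generators $\alpha_i,\beta_i,\gamma_j$ of $\pi$, where $\gamma_j$ encircles a branch point, with the relation
\[
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma_1\cdots\gamma_b=1,\qquad[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}.
\]
The number $b$ is even. If $g=0$, then $b\geq2n$, since $X$ has positive genus.

Label the points of $\tX$ above $y_0$ by $\pm1,\dots,\pm n$, compatibly with $\kappa$. The monodromy is then a homomorphism $\mu$ from $\pi$ to the group $W(B_n)$ of signed permutations. Let $G$ be its image. We write $t_i$ for the change of the $i$-th sign, $-1=t_1\cdots t_n$, and $W(D_n)$ for the group generated by $S_n$ and the even sign changes. By a \emph{reflection} we always mean one of the elements
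\[
(ij),\qquad (ij)^-=t_it_j(ij).
\]
They are all conjugate in $W(D_n)$, and each $s_j=\mu(\gamma_j)$ is one of them. The liftings of the fibre $\rho^{-1}(y_0)$ are the sign vectors $\omega\in\{\pm1\}^n$. We put $\one=(1,\dots,1)$.

The first two parts of the next lemma are known, see \cite[Section 2]{KL}.

\begin{lemma}\label{lemG}
{\em (1)} A group $R$ generated by reflections and mapping onto $S_n$ either equals $W(D_n)$ or fixes a sign vector, which is unique up to sign.

{\em (2)} $G=W(D_n)$ in type $D$, and $G=W(B_n)$ in type $B$. No other case occurs, and type $B$ requires $g\geq1$.

{\em (3)} In type $D$ with $n$ even, $(g,b)\neq(1,2)$.
\end{lemma}

\begin{proof}
(1) Choose $n-1$ reflections in $R$ whose transpositions form a tree. After changing signs they lie in $S_n$, so $R\supset S_n$. If $R$ contains one further reflection, it contains all of them.

(2) A primitive group containing a transposition is the symmetric group, so $G$ maps onto $S_n$. Apply (1) to the normal closure $R$ of the $s_j$ in $G$. If $R$ fixed a sign vector, say $\one$, then $G\subset\pm S_n$ and $\kappa$ would be a pull-back. Hence $G\supset W(D_n)$, with equality if $g=0$.

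(3) Let $\eta\in H^1(X,\bF_2)$ be the class of $\kappa$. Its transfer $\rho_*\eta$ is the character $\pi\ra W(B_n)/W(D_n)$, so it vanishes in type $D$. By primitivity $\rho^*$ is injective on $H^1(Y,\bF_2)$, and so $\rho_*$ is surjective. If $(g,b)=(1,2)$, then $X$ has genus $2$ and $\ker\rho_*$ has dimension $2$. For $n$ even $\rho_*\rho^*=0$, so this kernel is the image of $\rho^*$. Thus $\eta$ would be a pull-back.
\end{proof}

We shall use the following consequence of (1).
\begin{equation}\label{eqodd}
\parbox{0.8\textwidth}{For odd $m\geq3$, the conjugates of $(12)^-$ under the powers of the cycle $(1\,2\dots m)$ generate $W(D_m)$.}
\end{equation}
Indeed, the signs of a fixed vector would alternate around an odd cycle.

Let $\Omega=f^{-1}(y_0)$. This is $\{\pm1\}^n$ in type $B$, and one of the two halves $\{\omega_1\cdots\omega_n=\pm1\}$ in type $D$. The group $E$ of sign changes in $G$ acts simply transitively on $\Omega$.

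\subsection{Notation}

Let $F$ be a field and $M$ a finite-dimensional $F[G]$-module, regarded also as a local system on $U$. Put
\[
H(M)=\operatorname{im}\bigl(H^1_c(U,M)\ra H^1(U,M)\bigr).
\]
This is the space of classes of cocycles $c:\pi\ra M$ with $c(\gamma_j)\in(s_j-1)M$ for all $j$. Poincar\'e duality identifies $H(M^*)$ with $H(M)^*$, functorially in $M$. The exact sequence
\[
0\ra M^G\ra\bigoplus_jM^{s_j}\ra H^1_c(U,M)\ra H(M)\ra0
\]
and the Euler characteristic of $U$ give
\begin{equation}\label{eqdim}
\dim H(M)=(2g-2)\dim M+b\dim(s-1)M+\dim M^G+\dim M_G,
\end{equation}
where $s$ is any reflection and $M_G=H^2_c(U,M)$ is the space of coinvariants. For the module $F^\Omega$ of functions on $\Omega$ we have $H(F^\Omega)=H^1(C,F)$.

\section{Combinatorial preliminaries}

\subsection{The eigenspaces}

Let $d(\omega,\omega')$ be the number of places where two sign vectors differ. The orbits of $G$ on $\Omega\times\Omega$ are the level sets of this distance. So the ring
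\[
\bT=\End_G(\bZ^\Omega)
\]
has a basis of symmetric matrices $\Gamma_k$, with entry $1$ where $d(\omega,\omega')=k$ and $0$ elsewhere. The correspondences of the same name define a homomorphism $\bT\ra\End(JC)$. The induced action on $H^1(C,F)=H(F^\Omega)$ is the action on the coefficients.

Let $x_i$ be the coordinate functions on $\Omega$, let $x_S=\prod_{i\in S}x_i$, and let $V_\ell\subset\bQ^\Omega$ be the span of the $x_S$ with $|S|=\ell$. The next lemma is the classical spectral theory of the Hamming scheme, which is also the tool of \cite[Section 4]{ILS}.

\begin{lemma}\label{lemV}
We have $\bQ^\Omega=V_0\oplus\dots\oplus V_N$, and the $V_\ell$ are absolutely irreducible, pairwise non-isomorphic $G$-modules. The operator $\Gamma_k$ acts on $V_\ell$ as $K_k(\ell)$, and the projector onto $V_\ell$ is
\[
\eps_\ell=\frac1{q_\ell}\sum_kK_\ell(k)\,\Gamma_k.
\]
\end{lemma}

\begin{proof}
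Each character of $E$ occurs once in $\bQ^\Omega$, on a line $\bQ x_S$. Two different sets give the same line only if the type is $D$ and they are complementary. The group $G$ permutes the lines with $|S|=\ell$ transitively. This proves the first sentence, for the cube and the half cubes of any dimension $n\geq1$. The rest follows from the identities
\[
\sum_{|T|=k}(-1)^{|S\cap T|}=K_k(|S|),\qquad
\sum_{|S|=\ell}x_S(\omega)x_S(\omega')=K_\ell(d(\omega,\omega')).\qedhere
\]
\end{proof}

By definition $A_\ell$ is the image of $q_\ell\eps_\ell$ in $JC$, so that $H^1(A_\ell,\bQ)=H(V_\ell)$.

A reflection $s$ above $(ij)$ fixes $x_S$ if $S$ contains both or neither of $i,j$. Otherwise it moves the line $\bQ x_S$, since $n\geq3$. Therefore
\[
\dim V_\ell=\frac1{\nu_\ell}\binom n\ell,\qquad\dim(s-1)V_\ell=\frac1{\nu_\ell}\binom{n-2}{\ell-1},
\]
and \eqref{eqdim} becomes
\begin{equation}\label{eqdimV}
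\dim H(V_\ell)=\left(2g-2+b\,\frac{\ell(n-\ell)}{n(n-1)}\right)\dim V_\ell\qquad(\ell\geq1).
\end{equation}
This vanishes only if $(g,b,\ell)=(0,2n,1)$ or $(g,\ell)=(1,n)$. Also $H(V_0)=H^1(Y,\bQ)$. Hence
\begin{equation}\label{eqr}
r=\begin{cases}
2&\text{if }g=0,\ b=2n,\\
1&\text{if }g=0,\ b>2n,\text{ or if $g=1$ in type }B,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{An integral basis}

For $0\leq j\leq N$ define
\[
T_j=\sum_k(-1)^j\binom{k/2}j\Gamma_k\ \text{ in type }D,\qquad
T_j=\sum_k(-1)^{j+k}\binom kj\Gamma_k\ \text{ in type }B.
\]

\begin{lemma}\label{lemT}
The $T_j$ form a basis of $\bT$, and $q_\ell\eps_\ell=\sum_jm_{\ell,j}T_j$. The $T_j$ with $j<r$ act as zero on $JC$.
\end{lemma}

\begin{proof}
The change of basis is triangular with diagonal entries $\pm1$. For the formula, compare coefficients of $z^\ell$ in the binomial expansions of
\[
(1-z)^k(1+z)^{n-k}=(1+z)^n\Bigl(1-\frac{4z}{(1+z)^2}\Bigr)^{k/2}
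\]
in type $D$, and of
\[
(1-z)^k(1+z)^{n-k}=(-1)^k(1+z)^n\Bigl(1-\frac2{1+z}\Bigr)^k
\]
in type $B$. The formula shows that the $T_j$ with $j<r$ have the same rational span as the $\eps_\ell$ with $A_\ell=0$.
\end{proof}

\section{The correspondences modulo $p$}

In this section we label the sheets so that $\one\in\Omega$, and prove

\begin{proposition}\label{propmodp}
Let $p$ be a prime. If $\varphi\in\bT\otimes\bF_p$ acts as zero on $H^1(C,\bF_p)$, then $\varphi$ is a combination of the $T_j$ with $j<r$.
\end{proposition}

\subsection{A lower bound for the rank}

Let $\varphi=\sum\varphi_k\Gamma_k\neq0$. Put $L=\bF_p^\Omega$ and $I=\varphi(L)$. Let $Z$ be the space of cocycles $c:G\ra I$ such that $c(s)\in(s-1)I$ for every reflection $s$. Write
\[
h=\dim I,\qquad d=\dim(s-1)I,\qquad z=\dim Z.
\]

\begin{lemma}\label{lemrank}
The rank of $\varphi$ on $H^1(C,\bF_p)$ is at least $2gh+bd-2z$.
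\end{lemma}

\begin{proof}
Since $\varphi$ is symmetric for the standard form on $L$, the rule $\langle\varphi x,\varphi y\rangle=(x,\varphi y)$ defines a nondegenerate invariant form on $I$. For these forms the surjection $L\ra I$ is the transpose of the inclusion $I\ra L$. So $\dim I_G=\dim I^G$, and the cokernel of $H(L)\ra H(I)$ is dual to the kernel $Q$ of $H(I)\ra H(L)$. It follows that
\[
\rk\varphi\geq\dim H(I)-2\dim Q.
\]
A cocycle representing an element of $Q$ has the form $\gamma\mapsto(\gamma-1)v$ with $v\in L$, and therefore factors through $G$. Its class in $H^1(G,I)$ is trivial on $\langle s_1\rangle$, hence on every conjugate subgroup. So the cocycle lies in $Z$. The coboundaries form a subspace of $Z$ of dimension $h-\dim I^G$, whence $\dim Q\leq z-h+\dim I^G$. Now apply \eqref{eqdim}.
\end{proof}

From now on suppose that $\varphi$ acts as zero, so that
\begin{equation}\label{eqz}
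2z\geq2gh+bd.
\end{equation}
We estimate $z$ using the fact that a cocycle is determined by its values on generators.

\subsection{The case $d=0$}

Here $W(D_n)$ acts trivially on $I$, and the elements of $Z$ vanish on $W(D_n)$. In type $D$, the module $I$ consists of the constants, so $\varphi$ is a multiple of $T_0$. Moreover $z=0$, so $g=0$ by \eqref{eqz}, and $r\geq1$.

In type $B$, the functions in $I$ are constant on the two halves of the cube, and $Z$ is isomorphic to the kernel of $1+t_1$ on $I$. This kernel lies in the line spanned by $x_1\cdots x_n$. As $g\geq1$, inequality \eqref{eqz} forces $g=h=z=1$. So $I$ is that line, $\varphi_k=(-1)^k\varphi_0$, and $\varphi$ is a multiple of $T_0$. Here $r=1$ by \eqref{eqr}.

\subsection{The case $d>0$, $g=0$}

Evaluation on the $n$ Coxeter generators
\[
(12),\ (23),\ \dots,\ (n-1\ n),\ (n-1\ n)^-
\]
embeds $Z$ in the direct sum of the corresponding spaces $(s-1)I$. Thus $z\leq nd$. Since $b\geq2n$, inequality \eqref{eqz} shows that $b=2n$ and that the evaluation is bijective. In particular $r=2$, and for $n=3$ there is nothing more to prove.

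Let $n\geq4$, $s=(12)$ and $s'=(34)$. For every $v\in(s'-1)I$ there is a cocycle with $c(s)=0$ and $c(s')=v$. The relation $ss'=s's$ gives $sv=v$. Hence $(s-1)(s'-1)I=0$. Take $\omega=(1,-1,1,-1,1,\dots,1)$. For even $k\leq n-4$ choose $\omega'$ at distance $k$ from $\omega$ with the same first four coordinates. Applying $(s-1)(s'-1)$ to the column of $\varphi$ indexed by $\omega'$ and evaluating at $\omega$, we get
\[
\varphi_{k+4}-2\varphi_{k+2}+\varphi_k=0.
\]
So $\varphi_k$ is an affine function of $k/2$, and $\varphi$ is a combination of $T_0$ and $T_1$.

\subsection{The case $d>0$, $g\geq1$}

We show that \eqref{eqz} is impossible.

Suppose $p$ is odd. The normal subgroup $E$ is a $2$-group and $I^E$ consists of constants. So $H^1(G,I)=\Hom(S_n,I^E)=0$ and $z\leq h$, contradicting \eqref{eqz}.

Suppose $p=2$. Then $I^E\neq0$, so $I$ contains the constants. The column $v_0$ of $\varphi$ indexed by $\one$ is $S_n$-invariant and generates the module $I$. It is not constant, because $d>0$. Let $m$ be the odd one of the numbers $n$ and $n-1$, and let $a=(1\,2\dots m)$. The operator $\Sigma=1+a+\dots+a^{m-1}$ fixes $v_0$ and the constants. For any cocycle, $c(a)$ lies in $\ker\Sigma$, which has dimension at most $h-2$. There are four cases.

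\begin{itemize}
\item \emph{Type $D$, $n$ odd.} By \eqref{eqodd}, $G$ is generated by $a$ and $(12)^-$. So $z\leq h-2+d$.

\item \emph{Type $B$, $n$ odd.} Here $G=W(D_n)\times\{\pm1\}$. If a cocycle vanishes on $W(D_n)$, then $c(-1)$ is fixed by $W(D_n)$ and by the element $-1$, so it is constant. With the previous case this gives $z\leq h-1+d$.

\item \emph{Type $B$, $n$ even.} The group $G$ is generated by $(n-1\ n)$ and the element $at_n$ of order $2m$. The value $c(at_n)$ is killed by the sum of the $2m$ powers of $at_n$, which is $(1+t_n)\Sigma$. This operator does not kill $v_0$, since $v_0$ is not $G$-invariant. So $z\leq h-1+d$.

\item \emph{Type $D$, $n$ even.} The group $G$ is generated by $a$, $(12)^-$ and $(n-1\ n)$. So $z\leq h-2+2d$.
\end{itemize}

In the first three cases $2z<2h+2d\leq2gh+bd$. In the last case $b\geq4$ or $g\geq2$ by Lemma \ref{lemG}(3). As $d\leq h$, we then have $2z<2h+4d\leq2gh+bd$. This completes the proof of Proposition \ref{propmodp}. \qed

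\section{Moving two branch points}

\subsection{Changes of the standard system}\label{ssmoves}

We call the image under $\mu$ of a standard system a \emph{tuple}. Suppose $s_1=s_2=s$ and put $\delta=\gamma_1\gamma_2$. The monodromy factors through
\[
\pi/\langle\!\langle\delta\rangle\!\rangle=\pi'*\langle\gamma_1\rangle,
\]
where $\pi'$ is the fundamental group of the complement of the other $b-2$ branch points. Let $G'=\mu(\pi')$. It is generated by the entries other than $s_1$ and $s_2$, and $G=\langle G',s\rangle$.

Enclose the first two branch points in a small disc with boundary $\delta$. The full twist $\tau$ of the two points conjugates $\gamma_1$ and $\gamma_2$ by $\delta$ and fixes the other generators. Dragging the disc along $\lambda\in\pi'$ gives a braid $\tau_\lambda$. It acts on $\pi'*\langle\gamma_1\rangle$ by the identity on $\pi'$ and by $\gamma_1\mapsto\lambda\gamma_1\lambda^{-1}$.

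The following moves on tuples are realized by changes of the standard system (compare \cite{K2}). Write $(u,v)=(\mu(\alpha_g),\mu(\beta_g))$.
\begin{enumerate}
\item[(a)] Exchange two adjacent commuting $s_j$, or move two adjacent equal $s_j$ past a third.
\item[(b)] If $s_1=s_2$, conjugate both by an element of $G'$.
\item[(c)] Replace $(u,v)$ by $(uv,v)$ or by $(u,vu)$.
\item[(d)] If $u$ commutes with $v$ and $s_1$, replace $v$ by $s_1v$.
\end{enumerate}
Here (a) comes from elementary braids, (b) from the $\tau_\lambda$ and (c) from Dehn twists. For (d), put
\[
\beta'=\gamma_1^{-1}\beta_g,\qquad\gamma'=[\alpha_g,\beta']^{-1}\alpha_g\gamma_1\alpha_g^{-1}[\alpha_g,\beta'].
\]
Then $[\alpha_g,\beta']\gamma'=[\alpha_g,\beta_g]\gamma_1$, and $\gamma'$ is conjugate to $\gamma_1$. The substitution is invertible, so it is geometric by the Dehn-Nielsen-Baer theorem.

\subsection{A normal form}

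We use the uniqueness theorem of Gabai and Kazez \cite{GK}, due to L\"uroth and Clebsch for $g=0$: two primitive simply branched coverings of a closed oriented surface, with the same degree and the same number of branch points, are topologically equivalent. So the image of our tuple in $S_n$ can be made equal to any tuple which generates $S_n$, satisfies the relation of $\pi$, and has transpositions in the last $b$ places.

\begin{proposition}\label{propnormal}
Suppose $(g,b)\neq(1,2)$. There are a standard system and a labelling with $s_1=s_2=(12)$ for which one of the following holds. Here $W(D_{n-1})$ acts on the indices $2,\dots,n$.
\begin{enumerate}
\item[(i)] $G'$ contains the even sign changes and has index at most $2$ in $G$.
\item[(ii)] The type is $D$, $n$ is even and $G'=\pm W(D_{n-1})$.
\item[(iii)] $(g,b)=(0,2n)$ and $G'=W(D_{n-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
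For (i) it is enough to have $s_1=s_2$, since we may relabel.

\emph{The case $g=0$.} Let the image in $S_n$ consist of two copies of each of $(12),(23),\dots,(n-2\ n-1)$, followed by $b-2n+4$ copies of $(n-1\ n)$. By the relation, $s_1s_2$ fixes the label $1$, so $s_1=s_2$. In the same way the first $n-2$ pairs all consist of equal reflections. Both reflections above $(n-1\ n)$ occur, because $W(D_n)$ is not generated by $n-1$ reflections. If $b=2n$ we have (iii). If $b>2n$, one of them occurs at least three times. Moving two copies to the front gives $G'=G$.

\emph{The case $g=1$.} Let the image in $S_n$ be $(1,a;(12),\dots,(12))$ with $a=(1\,2\dots n)$. Each $s_j$ is one of the two commuting reflections $s,s'$ above $(12)$. If one of them occurs three times, we get $G'=G$ as before. Since $b\geq4$, the remaining case is $(u,v;s,s,s',s')$. Then the sign change $u$ commutes with $v$, so $u=\pm1$.

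Let $R$ and $R'$ be generated by the conjugates of $s$ and of $s'$ under the powers of $v$. If $R=W(D_n)$, we put $s',s'$ in front and get $G'=G$; likewise for $R'$. Otherwise $R$ and $R'$ fix sign vectors $\omega$ and $\omega'$, and $v\omega=\pm\omega$, $v\omega'=\pm\omega'$ by Lemma \ref{lemG}(1). The coordinatewise product $\omega\omega'$ is not constant, since $s\neq s'$, so it is not fixed by $a$. Hence the two signs are opposite and $a(\omega\omega')=-\omega\omega'$. In particular $n$ is even.

By symmetry and relabelling we may assume $v\omega=-\omega$ and $\omega=\one$. Then $v=-a$, $s=(12)$, $s'=(12)^-$, and the type is $D$. Move (d) replaces $v$ by $-(2\,3\dots n)$. This element and $s$ generate $S_n$ up to sign. So by (a) and (b) we can replace the pair $s',s'$ by two copies of $(23)^-$. With $s,s$ in front again,
\[
G'=\langle u,\,-(2\,3\dots n),\,(23)^-\rangle=\pm W(D_{n-1})
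\]
by \eqref{eqodd}. This is (ii).

\emph{The case $g\geq2$.} Let the image in $S_n$ be
\[
(a,1,\dots,1;(12),(12),(23),\dots,(23)),\qquad a=(2\,3\dots n).
\]
The commutators and the $s_j$ with $j\geq3$ fix the label $1$, so $s_1=s_2=s$. The entries $u$ and $v$ are sign changes. It suffices to reach a group $G'$ which maps onto $S_n$ and contains some $t_1t_i$. Such a group contains all even sign changes and has index at most $2$ in $W(B_n)$.

If $u,v\in\{\pm1\}$, apply (d). Then $\pm G'\supset G$. So $G'$ maps onto $S_n$ and contains $[G,G]$, which contains $t_1t_2$.

Otherwise, for some $i$, one of $u,v$ has different signs at $1$ and $i$. By (b), using a power of $\mu(\alpha_1)$, we make $s$ lie above $(1i)$. By (c) we arrange that $u$ has equal signs at $1$ and $i$ and that $v$ does not. Then (d) applies. The new group $G'$ contains $\mu(\alpha_1)$ and $sv$, so it maps onto $S_n$, and it contains $(sv)^2=t_1t_i$.
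\end{proof}

\subsection{Endomorphisms commuting with the braids}

Let $\cB$ be the group of braids on $b$ strands in $Y\setminus\{y_0\}$ whose action on $\pi$ preserves $\mu$. It acts on each $H(V_\ell)$ by composition with cocycles. Put
\[
\cL=\{\ell\mid 0<\ell<n,\ \ell\leq N,\ A_\ell\neq0\},\qquad V=\bigoplus_{\ell\in\cL}V_\ell.
\]

\begin{proposition}\label{propcomm}
Suppose $(g,b)\neq(1,2)$, and choose a standard system as in Proposition \ref{propnormal}. Then $\tau$ is unipotent and nontrivial on $H(V_\ell)$ for each $\ell\in\cL$. A semisimple subalgebra $\cE\subset\End H(V)$ which commutes with a subgroup of finite index in $\cB$ has dimension at most $|\cL|$.
\end{proposition}

\begin{proof}
Write $s=(12)$, $V^-=(1-s)V$ and $V_\ell^-=(1-s)V_\ell$. Let $G_s'$ be the centralizer of $s$ in $G'$, and let $H'$ be the functor $H$ for $\pi'$. We begin with four observations.

(1) \emph{A $G'$-stable subspace of $V$ on which $s$ is trivial is zero.} It is $G$-stable, hence a sum of some $V_\ell$, and $V_\ell^-\neq0$ for $0<\ell<n$.

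(2) \emph{$V^{G'}=0$.} In cases (i) and (ii), $G'$ contains the even sign changes, and these fix $x_S$ only for $|S|=0,n$. In case (iii) every $\ell\in\cL$ satisfies $2\leq\ell\leq n-2$, and the sign changes in $W(D_{n-1})$ suffice.

(3) \emph{The $V_\ell^-$ are absolutely irreducible, pairwise non-isomorphic $G_s'$-modules.} Restrict functions to $\{\omega\in\Omega\mid\omega_1=1,\ \omega_2=-1\}$, a cube or half cube of dimension $n-2$. This identifies $V_\ell^-$ with the span of the monomials of degree $\ell-1$ in $x_3,\dots,x_n$. By Lemma \ref{lemV} the assertion holds for the group $W(B_{n-2})$ in type $B$, and $W(D_{n-2})$ in type $D$. This group lies in $G_s'$ in cases (ii) and (iii). In case (i) it lies in $G'_s\cup G'_ss$, and $s$ acts on $V^-$ by a scalar.

(4) \emph{$H'(V_\ell)=0$ for at most one $\ell\in\cL$, and then $\dim V_\ell^-=1$.} By (2), the dimension of $H'(V_\ell)$ is given by \eqref{eqdimV} with $b-2$ in place of $b$. It is positive for $g\geq1$, as $(g,b)\neq(1,2)$. For $g=0$ it vanishes only if $b=2n+2$ and $\ell=1$, or if $b=2n=8$ and $\ell=2$.

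We now filter $H(V)$. For a class $c$ put
\[
\partial c=c(\delta)=c(\gamma_1)-c(\gamma_2)\in V^-.
\]
For $w\in V^-$ let $\iota w$ be the class of the cocycle with value $w$ on $\gamma_1$ and $\gamma_2$ and value $0$ on the other generators. By (2), $\iota$ is injective. Restriction to $\pi'$ identifies $\ker\partial/\iota V^-$ with $H'(V)$. Comparing dimensions shows that $\partial$ is surjective. The formulas of Section \ref{ssmoves} give
\[
\tau c=c+2\,\iota\partial c,\qquad
\tau_\lambda c=c+\iota\bigl((1-s)c(\lambda)\bigr)\quad\text{for }c\in\ker\partial,\ \lambda\in\Pi,
\]
where $\Pi=\ker(\pi'\ra G')$. These braids lie in $\cB$. The first formula proves the assertion about $\tau$.

An element $\varphi\in\cE$ commutes with a positive power of each of these unipotent operators, hence with the operators themselves. So $\varphi\iota=\iota\psi$ and $\partial\varphi=\psi\partial$ for some $\psi\in\End V^-$, and $\varphi$ induces an endomorphism $\varphi'$ of $H'(V)$ with
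\begin{equation}\label{eqkey}
\psi\bigl((1-s)c(\lambda)\bigr)=(1-s)(\varphi'c)(\lambda)\qquad\text{for }c\in H'(V),\ \lambda\in\Pi.
\end{equation}
We have $c(\gamma\lambda\gamma^{-1})=\gamma c(\lambda)$ for $\gamma\in\pi'$. If $c\neq0$, then $c(\Pi)\neq0$, because $H^1(G',V)=0$. By (1) we conclude that
\begin{equation}\label{eqnonzero}
(1-s)c(\Pi)\neq0\qquad\text{for }0\neq c\in H'(V).
\end{equation}

Let $V^\circ\subset V^-$ be the span of all $(1-s)c(\lambda)$. It is $G_s'$-stable. By \eqref{eqnonzero}, (3) and (4), it is a sum of some $V_\ell^-$ and has codimension at most one. Equation \eqref{eqkey} shows that $\psi$ preserves $V^\circ$. Replacing $\lambda$ by $\gamma\lambda\gamma^{-1}$ with $\mu(\gamma)\in G_s'$, we see that $\psi$ commutes with $G_s'$ on $V^\circ$. So $\psi$ is a scalar on each $V_\ell^-\subset V^\circ$, and also on $V^-/V^\circ$.

These scalars define a homomorphism of algebras $\cE\ra\bQ^{\cL}$. If $\varphi$ is in the kernel, then $\psi^2=0$, and $\varphi'^2=0$ by \eqref{eqkey} and \eqref{eqnonzero}. Thus $\varphi$ is nilpotent on the three graded pieces of $H(V)$, hence nilpotent. A semisimple algebra has no nonzero ideal of nilpotent elements, so the homomorphism is injective.
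\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm1}}

The dimensions and the vanishing were obtained in \eqref{eqdimV}, and $A_0=f^*JY$. For $\ell\geq1$, let $\tX_\ell\ra X_\ell\ra Y$ be the coverings defined by the $G$-set $\{\pm x_S\mid|S|=\ell\}\subset\bQ^\Omega$ and its quotient by the sign. No reflection sends $x_S$ to $-x_S$, so $\tX_\ell\ra X_\ell$ is \'etale. The anti-invariant part of the permutation module of $\tX_\ell$ is isomorphic to $V_\ell$, by the map which evaluates $\pm x_S$ at the points of $\Omega$. This integral $G$-equivariant matrix defines a correspondence between $\tX_\ell$ and $C$. It induces an isomorphism on the rational homology of the Prym variety and $A_\ell$, hence an isogeny. \qed

\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{lemT}, the image of $\bT$ in $\End(JC)$ is spanned by $T_r,\dots,T_N$. By Proposition \ref{propmodp}, these elements of $\End H^1(C,\bZ)$ are linearly independent modulo every prime. Hence a rational combination of them preserves $H^1(C,\bZ)$ only if its coefficients are integers. On $JC$ we have
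\[
\sum_\ell\lambda_\ell\eps_\ell=\sum_{j=r}^N\Bigl(\sum_\ell\frac{m_{\ell,j}}{q_\ell}\lambda_\ell\Bigr)T_j,
\]
and (1) follows.

In particular, $e\eps_\ell$ is an endomorphism if and only if $q_\ell$ divides $e\,m_{\ell,j}$ for all $j\geq r$. If $A_\ell\neq0$, one of these $m_{\ell,j}$ divides $q_\ell$, namely $m_{\ell,\ell}=4^\ell$ in type $D$ and $m_{\ell,n-\ell}=2^{n-\ell}$ in type $B$. This proves (2).

For (3) we use Welters' criterion (\cite{W}, \cite[Section 12.2]{BL}). Let $u:JC\ra P$ be a homomorphism and $u^\dagger:P\ra JC$ its transpose for the principal polarizations. Then $u_*[C]$ is $m$ times the minimal class if and only if $uu^\dagger=m$.

If $u$ comes from an isogeny as in (3), then $u^\dagger u/m$ is a self-adjoint idempotent with the same kernel as $\eps_\ell$ on rational homology. So $m\eps_\ell=u^\dagger u$ is an endomorphism, and $e_\ell$ divides $m$.

Conversely, suppose $m\eps_\ell$ is an endomorphism. Let $\Lambda=H_1(C,\bZ)$, with Riemann form $\theta$. The form $m\theta$ is integral on $\eps_\ell\Lambda$, since $m\theta(\eps_\ell x,\eps_\ell y)=\theta(m\eps_\ell x,y)$. Choose a lattice $\Lambda'$ containing $\eps_\ell\Lambda$ with finite index on which $m\theta$ is unimodular. Then $P=T_0A_\ell/\Lambda'$ is principally polarized by $m\theta$, and $\eps_\ell$ induces a homomorphism $u:JC\ra P$ of the required form. On tangent spaces $u^\dagger$ is $m$ times the inclusion, so $uu^\dagger=m$. \qed

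\subsection{Proof of Theorem \ref{thm3}}

The simple towers over $Y$ with labelled fibre above $y_0$ are parametrized by a finite \'etale cover of the space of $b$ distinct points of $Y\setminus\{y_0\}$. The component through a given tower has fundamental group $\cB$. It carries the family of the curves $C$, with monodromy the action of $\cB$ on $H(\bQ^\Omega)$. Outside a countable union of proper closed subvarieties, the endomorphisms of the jacobian commute with a subgroup of finite index of the monodromy group (see \cite[Proposition 7.5]{De}). For a very general branch divisor this holds for each of the finitely many towers.

The rational endomorphism algebra of $\sum_{\ell\in\cL}A_\ell$ is semisimple and contains the $|\cL|$ projectors $\eps_\ell$. By Proposition \ref{propcomm} it is spanned by them. So the $A_\ell$ with $\ell\in\cL$ have endomorphism ring $\bZ$ and are pairwise non-isogenous.

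Let $i=0$, or $i=n$ in type $B$. Since $A_\ell$ is simple, a nonzero homomorphism $A_\ell\ra A_i$ would give a surjection $H(V_i)\ra H(V_\ell)$ commuting with a power of $\tau$. But $\tau$ is trivial on $H(V_i)$, because reflections are trivial on $V_i$, and it has infinite order on $H(V_\ell)$. This proves (1).

If $Y$ is very general, then $JY$ and the Prym varieties of its connected \'etale double covers are zero or have endomorphism ring $\bZ$ (see \cite{BiP} for the latter). Up to isogeny $A_0=JY$, and in type $B$ the variety $A_n$ is such a Prym variety. Their dimensions $g$ and $g-1$ differ. With (1), it follows that the $\eps_\ell$ span $\End(JC)\otimes\bQ$. Theorem \ref{thm2}(1) now gives (2). \qed

\section{The exponents for $n\leq10$}

For towers of type $D$, Theorem \ref{thm2} gives the following least multiples of the minimal class. They complement the dimensions listed in \cite[Section 6]{ILS}.
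\[
\begin{array}{c|l|l|l}
 & g=0,\ b=2n & g=0,\ b>2n & g\geq1\\
n & e_2,e_3,\dots & e_1,e_2,\dots & e_0,e_1,\dots\\ \hline
3 & & 1 & 4,4\\
4 & 1 & 2,2 & 8,2,8\\
5 & 1 & 4,4 & 16,16,8\\
6 & 2,2 & 8,2,8 & 32,16,32,16\\
7 & 4,4 & 16,16,8 & 64,64,64,64\\
8 & 8,2,8 & 32,16,32,16 & 128,32,32,32,128\\
9 & 16,16,8 & 64,64,64,64 & 256,256,64,64,128\\
10 & 32,16,32,16 & 128,32,32,32,128 & 512,256,512,64,256,256
\end{array}
\]
For $g=0$ and $b>2n$ we recover Kanev's value $e_1=2^{n-3}$. The entry $1$ for $n=3$ corresponds to the trigonal construction, and $e_1=2$ for $n=4$ to the tetragonal construction.

\section{Two remarks on the hypotheses}

\subsection{Primitivity}

Let $g=1$ and $n=2m\geq6$. Consider the tuple with the commuting entries
\[
u=t_1t_{m+1},\qquad v=\prod_{i=1}^m(i\ \ m+i),
\]
followed by two copies of each Coxeter generator of $W(D_m)$. Its group lies in $W(D_n)$ and contains all even sign changes. So $X$ is connected, $\kappa$ is not a pull-back, and the curve of liftings has two components. However, $\rho$ is imprimitive.

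The function $x_1\cdots x_m$ on $\Omega$ shows that $f$ factors through a connected \'etale double cover of the elliptic curve $Y$. The intersection form is therefore even on $f_*H_1(C,\bZ)$, and $\frac12T_0=\frac12f^*f_*$ is an endomorphism of $JC$. All $A_\ell$ are nonzero by \eqref{eqdim}, so $\bT\otimes\bQ$ acts faithfully. Hence this endomorphism is not an integral combination of the $\Gamma_k$, and Theorem \ref{thm2} fails.

\subsection{The case $(g,b)=(1,2)$}

Simple towers with $(g,b)=(1,2)$ exist for all $n\geq3$. One can take the tuple $(1,w;s,s)$, where $w,s$ is one of the generating pairs $a,(12)^-$ and $at_n,(n-1\ n)$ of Section 3.4.

\begin{proposition}
If $(g,b)=(1,2)$ and $n\geq7$, then $\End(A_3)\neq\bZ$ for every simple tower.
\end{proposition}

\begin{proof}
The curve $X$ has genus $2$. Its hyperelliptic involution covers an involution $y\mapsto y_1-y$ of $Y$. The latter exchanges the two branch points, because the ramification divisor of $\rho$ is canonical. So its four fixed points lie in $U$. The hyperelliptic involution lifts to $\tX$, hence to $\tX_3$. This gives an element $\xi$ of finite order in $\End(A_3)\otimes\bQ$.

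Let $k_1,\dots,k_4$ be the numbers of Weierstrass points of $X$ above the four fixed points. Then $\sum k_i=6$ and $k_i\equiv n\bmod2$. On the fibre $V_3$ at the $i$-th fixed point, $\xi$ acts as a signed permutation of the $x_S$, and only the stable sets $S$ contribute to its trace. The Lefschetz formula gives
\[
\bigl|\operatorname{tr}(\xi\mid H(V_3))\bigr|\leq\sum_{i=1}^4\left(\binom{k_i}3+\frac{k_i(n-k_i)}2\right).
\]
The right side is at most $3n+2$. For $n=7$ the $k_i$ are $3,1,1,1$ and it equals $16$. So for all $n\geq7$ it is less than $\dim H(V_3)=(n-2)(n-3)$. Hence $\xi\neq\pm1$, and $\xi$ is not a rational scalar.
\end{proof}

\end{document}
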